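\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\title{Stein fillings of unit cotangent bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sivek and Van Horn-Morris that every Stein filling of the unit cotangent bundle of a closed oriented surface of genus at least 2 is s-cobordant rel boundary to the disk cotangent bundle. A K3 cap is needed only to find the Betti numbers of a filling. The fundamental group and the homotopy type then follow from finite covers and transversality. We also recover the integral homology and intersection form of every exact filling.
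\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed, oriented Riemannian surface of genus $g$. The tautological 1-form on $T^*\Sigma_g$ restricts to a contact form on the unit cotangent bundle $Y_g=ST^*\Sigma_g$, and the resulting contact structure $\xi_g$ has the disk bundle $DT^*\Sigma_g$ as a Stein filling. This paper concerns the extent to which that filling is the only one.

For the sphere and the torus it is the only minimal strong filling up to diffeomorphism, by theorems of McDuff \cite{mcduff} and Wendl \cite{wendl}; see also \cite{hind,stipsicz}. From now on we take $g\geq2$. Strong fillings are then plentiful: Li, Mak, and Yasui \cite{lmy} observed that their Betti numbers are unbounded, and Geiges and Zehmisch \cite{gz} realized every finitely presented group as the fundamental group of one. Stein and exact fillings are much more constrained. We give short proofs of the following two results, in Sections~\ref{sec:stein} and~\ref{sec:exact} respectively.

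\begin{theorem}[Sivek--Van Horn-Morris \cite{svhm}] \label{thm:stein}
Every Stein filling of $(Y_g,\xi_g)$ is s-cobordant rel boundary to $DT^*\Sigma_g$.
\end{theorem}

Here, as in \cite{svhm}, the s-cobordism is a topological one.

\begin{theorem}[Li--Mak--Yasui \cite{lmy}] \label{thm:exact}
Every exact filling $W$ of $(Y_g,\xi_g)$ has integral homology
\begin{align*}
H_1(W)&\cong\Z^{2g}, & H_2(W)&\cong\Z, & H_3(W)&=0
\end{align*}
and intersection form $\langle 2g-2\rangle$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:exact} contains the second main result of \cite{svhm}, which leaves open the possibility of a summand $\Z/d\Z$ in $H_1(W)$ with $d^2\mid g-1$. Our proof of Theorem~\ref{thm:stein} does not depend on Theorem~\ref{thm:exact}.
\end{remark}

The only earlier proof of Theorem~\ref{thm:stein} known to us is the original one, on which Li and Ozbagci \cite{lo} base their extension to nonorientable surfaces. It begins by gluing a filling $W$ to a Calabi-Yau cap, a device introduced in \cite{lmy}, and applying results from Seiberg-Witten theory to the closed manifold. It ends with a theorem of Khan \cite{khan}, which turns a homotopy equivalence into an s-cobordism. We keep both of these outside inputs, stated below as Theorems~\ref{thm:sw} and~\ref{thm:khan}. What we simplify is the determination of the homotopy type of $W$, which lies between them and makes up most of the proof.

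In \cite{svhm} this starts with the integral homology of the cap and of $W$, and with a computation of $H_2(\pi_1(W))$ by a theorem of Stallings. An induction over a tower of cyclic covers then shows that $\pi_1(W)$ is a central extension of $\pi_1(\Sigma_g)$. The Lyndon/Hochschild-Serre spectral sequence eliminates the center, and Hillman's criterion \cite{hillman} in terms of $L^2$-Betti numbers gives asphericity.

We need only the Betti numbers of fillings, followed by three elementary steps. Let $K$ be the kernel of $\pi_1(Y_g)\to\pi_1(W)$, and let $t$ be the class of a circle fiber.
\begin{enumerate}
\item The image of $K$ in any finite 2-group quotient of $\pi_1(\Sigma_g)$ is perfect, as one sees from a single finite cover of $W$. Hence $K\subset\langle t\rangle$.
\item The projection $Y_g\to\Sigma_g$ therefore extends over $W$. A regular fiber of the extension writes $t$ as a product of commutators in the cyclic group $\langle t\rangle/K$. Hence $K=\langle t\rangle$.
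\item A nonzero element of $\pi_2(W)$ would survive in the homology of a finite cover, and the Euler characteristic leaves no room for it.
\end{enumerate}
The first step is a shorter form of \cite[Proposition~4.8]{svhm}, where the idea of using residual properties of surface groups is credited to Agol. The second makes the integral homology computations, Stallings's theorem and the spectral sequence unnecessary. The third replaces the $L^2$ theory.

Throughout, homology has integer coefficients unless others are shown.

\section{A Calabi-Yau cap} \label{sec:cap}

In this section we embed an arbitrary exact filling in a homology K3 surface, following \cite{lmy,svhm}. The configuration of a sphere and $g$ tori used below appears in both papers, and we obtain it by the standard hyperk\"ahler rotation.

\begin{lemma} \label{lem:lagrangian}
There is a K3 surface $S$ with a symplectic form which induces the complex orientation, has $c_1=0$, and admits an embedded Lagrangian $L\cong\Sigma_g$.
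\end{lemma}

\begin{proof}
Take an elliptic K3 surface $S$ with a section, and a nowhere vanishing holomorphic 2-form $\Omega$ on $S$. The closed form $\re\Omega$ has square $\frac12\Omega\wedge\overline\Omega>0$, so it is symplectic. The symplectic forms $\re(e^{i\theta}\Omega)$ join it to its negative, so $c_1=-c_1$, and $c_1=0$ because $H^2(S)$ is torsion-free.

Since $\Omega$ vanishes on complex curves, the section is a Lagrangian sphere and $g$ distinct smooth fibers are disjoint Lagrangian tori. Each torus meets the sphere transversely in one point. Lagrangian surgery \cite{ls,polterovich} at these points produces an embedded Lagrangian connected sum of the sphere and the $g$ tori.
\end{proof}

Let $(W,d\lambda)$ be an exact filling of $(Y_g,\xi_g)$, so that $\lambda|_{Y_g}$ is the canonical contact form times a positive function. Identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*\Sigma_g$ by Weinstein's theorem. After we multiply $\lambda$ by a small positive constant, $\lambda|_{Y_g}$ is the restriction of the tautological form to the boundary of a fiberwise star-shaped disk bundle $N\cong DT^*\Sigma_g$ inside this neighborhood. We can therefore replace $N$ by $W$ to get a closed symplectic manifold
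\[ Z=W\cup_{Y_g}X, \qquad X=S\smallsetminus\operatorname{int}N. \]
The cap $X$ is connected, since $S$ and $\partial X$ are. We will use two general facts about closed symplectic manifolds.

\begin{theorem} \label{thm:sw}
Let $(M,\omega)$ be a closed, connected symplectic 4-manifold.
\begin{enumerate}
\item \textup{(Taubes \cite{taubes-more,taubes-gr})} If $b_2^+(M)\geq2$ and $c_1(M)\cdot[\omega]=0$, then $c_1(M)$ is torsion.
\item \textup{(Bauer \cite[Corollary~1.2]{bauer}, Li \cite{li}, extending Morgan--Szab\'o \cite{ms})} If $c_1(M)$ is torsion, then $b_2^+(M)\leq3$.
\end{enumerate}
\end{theorem}

When $c_1(M)$ is torsion, the identity $2\chi+3\sigma=c_1^2=0$ turns the second statement into
\begin{equation} \label{eq:bound}
b_2^-(M)=4-4b_1(M)+5b_2^+(M)\leq19-4b_1(M).
\end{equation}

\begin{proposition} \label{prop:closed}
The manifold $Z$ has $H_1(Z)=0$, $b_2^+(Z)=3$, and $b_2^-(Z)=19$.
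\end{proposition}

\begin{proof}
The intersection form of $S$ has type $(3,19)$ and $L\cdot L=2g-2>0$, so the orthogonal complement of $[L]$ has type $(2,19)$. This complement is the image of $H_2(X)$, because the map $H_2(S)\to H_2(S,X)\cong\Z$ is intersection with $L$. As $X\subset Z$, we get $b_2^+(Z)\geq2$ and $b_2^-(Z)\geq19$.

The symplectic class of $Z$ vanishes on $W$, and $c_1(Z)$ vanishes on $X$. Their product thus lifts to $H^4(Z,W\cup X;\R)=0$, and so $c_1(Z)$ is torsion by Theorem~\ref{thm:sw}. Now \eqref{eq:bound} forces $b_1(Z)=0$, $b_2^-(Z)=19$, and $b_2^+(Z)=3$.

If $H_1(Z)$ has order $n$, then $Z$ has a connected $n$-fold cover, which has signature $-16n$. This cover also satisfies \eqref{eq:bound}, so $n=1$ (compare \cite[Corollary~1.4]{bauer}).
\end{proof}

\section{The homology of exact fillings} \label{sec:exact}

Recall that $Y_g$ is a circle bundle over $\Sigma_g$ with Euler number $2g-2$. Thus $H_1(Y_g)\cong\Z^{2g}\oplus\Z/(2g-2)\Z$, and the fiber generates the torsion. The next proposition is all that the proof of Theorem~\ref{thm:stein} takes from this section and the previous one.

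\begin{proposition} \label{prop:betti}
An exact filling $W$ of $(Y_g,\xi_g)$ has $H_1(W,Y_g)=0$ and
\[ b_1(W)=2g, \qquad b_2(W)=\sigma(W)=1, \qquad b_3(W)=0. \]
In particular, $\chi(W)=2-2g$, and $H_1(Y_g)\to H_1(W)$ is onto with finite kernel.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:closed}, the manifolds $W\cup X$ and $N\cup X$ have the same Euler characteristic and signature. Both invariants are additive, so $\chi(W)=\chi(N)=2-2g$ and $\sigma(W)=\sigma(N)=1$. In particular $b_2(W)\geq1$.

Since $H_1(Z)=0$ and $X$ is connected, $H_1(W,Y_g)\cong H_1(Z,X)=0$. Hence $H_1(Y_g)\to H_1(W)$ is onto, so $b_1(W)\leq2g$, and duality gives $b_3(W)=0$. The equation $2-2g=1-b_1(W)+b_2(W)$ now leaves only $b_1(W)=2g$ and $b_2(W)=1$.
\end{proof}

To rule out torsion we use a covering argument which is applied to Stein fillings in \cite[Proposition~4.1]{svhm}. A standard property of cyclic covers of prime degree makes it work for exact fillings too.

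\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By duality, $H_3(W)\cong H^1(W,Y_g)=0$ and $H^3(W)\cong H_1(W,Y_g)=0$. The latter shows that $H_2(W)$ is torsion-free, so $H_2(W)\cong\Z$. Proposition~\ref{prop:betti} also gives $H_1(W)\cong\Z^{2g}\oplus\Z/d\Z$ for some $d\geq1$, with the fiber generating the second summand.

Suppose that a prime $\ell$ divides $d$. A homomorphism $H_1(W)\to\Z/\ell\Z$ sending the fiber to 1 defines an $\ell$-fold cover $(W',Y')\to(W,Y_g)$. Each fiber has connected preimage, so $Y'$ is a circle bundle over $\Sigma_g$ with Euler number $(2g-2)/\ell\neq0$, and $b_1(Y')=2g$.

The module $\F_\ell[\Z/\ell\Z]=\F_\ell[u]/(u-1)^\ell$ is filtered by the powers of $u-1$, and each successive quotient is the trivial module $\F_\ell$. Since $H_1(W,Y_g;\F_\ell)=0$, the long exact coefficient sequences give
\[ H_1(W',Y';\F_\ell)\cong H_1(W,Y_g;\F_\ell[\Z/\ell\Z])=0. \]
Hence $H_1(W',Y';\Q)=0$, and as before $b_1(W')\leq2g$ and $b_3(W')=0$. Then
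\[ 1-2g\leq\chi(W')=\ell(2-2g)\leq4-4g, \]
which is false for $g\geq2$. Thus $d=1$.

It follows that $H_2(W,Y_g)\cong H^2(W)\cong\Hom(H_2(W),\Z)$, and under this identification $H_2(W)\to H_2(W,Y_g)$ is the adjoint of the intersection form. Its cokernel is the kernel of $H_1(Y_g)\to H_1(W)$, which has order $2g-2$. As $\sigma(W)=1$, the form is $\langle2g-2\rangle$.
\end{proof}

\section{The topology of Stein fillings} \label{sec:stein}

In this section $W$ is a Stein filling of $(Y_g,\xi_g)$. It is exact and is built from handles of index at most 2. Hence it is homotopy equivalent to a finite 2-complex, and $\pi_1(Y_g)\to\pi_1(W)$ is onto. We write
\[ \pi_1(W)=\pi_1(Y_g)/K, \qquad \pi_1(DT^*\Sigma_g)=\pi_1(\Sigma_g)=\pi_1(Y_g)/\langle t\rangle, \]
where $t$ is the class of a fiber and generates a central cyclic subgroup. We let $p$ denote both the projection $DT^*\Sigma_g\to\Sigma_g$ and its restriction to $Y_g$.

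We will use the classical fact that $\pi_1(\Sigma_g)$ is \emph{residually a finite 2-group}: every nontrivial element has nontrivial image under some homomorphism to a finite 2-group. This holds because $\pi_1(\Sigma_g)$ is residually free \cite{baumslag} and free groups have this property \cite{iwasawa}.

\subsection{The fundamental group} \label{ssec:pi1}

We prove that $K=\langle t\rangle$, one inclusion at a time.

\begin{proposition} \label{prop:kernel}
The subgroup $K$ is contained in $\langle t\rangle$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a homomorphism from $\pi_1(\Sigma_g)$ to a finite 2-group, and put $Q=\varphi(p_*K)$. It is enough to show that $Q$ is trivial for every such $\varphi$.

Let $\Sigma'\to\Sigma_g$ be the finite cover with $\pi_1(\Sigma')=\varphi^{-1}(Q)$, and give $\Sigma'$ the pulled back metric. Then $Y'=ST^*\Sigma'$ covers $Y_g$, and its canonical contact form is the pullback of the one on $Y_g$. The subgroup $\pi_1(Y')=p_*^{-1}(\pi_1(\Sigma'))$ contains $K$, so this cover of $Y_g$ extends to the cover $W'\to W$ with $\pi_1(W')=\pi_1(Y')/K$. Thus $W'$ is an exact filling of the unit cotangent bundle of $\Sigma'$.

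Every element of $K$ dies in $W'$, so it is torsion in $H_1(Y')$ by Proposition~\ref{prop:betti} applied to $W'$. Its image in the torsion-free group $H_1(\Sigma')$ is therefore zero. In other words,
\[ p_*K\subset[\pi_1(\Sigma'),\pi_1(\Sigma')]. \]
Applying $\varphi$ gives $Q\subset[Q,Q]$. A finite 2-group is solvable, so $Q$ is trivial.
\end{proof}

\begin{proposition} \label{prop:pi1}
The identity map of $Y_g$ extends to a map $f\colon W\to DT^*\Sigma_g$ which induces an isomorphism of fundamental groups.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:kernel}, the surjection $\pi_1(Y_g)\to\pi_1(DT^*\Sigma_g)$ factors through $\pi_1(W)$. Since $DT^*\Sigma_g$ is aspherical, an extension $f$ exists, and we may take it to be smooth. Put $q=p\circ f\colon W\to\Sigma_g$. Then $f_*$ is onto, and $\ker f_*=\ker q_*=\langle t\rangle/K$ is a cyclic group generated by the fiber.

Let $x$ be a regular value of $q$. It is also a regular value of $q|_{Y_g}=p$, so $q^{-1}(x)$ is a compact orientable surface whose boundary is the single circle fiber over $x$. Let $F$ be the component containing this circle, and put the base point on $\partial F$. Since $q$ is constant on $F$, the image of $\pi_1(F)\to\pi_1(W)$ lies in the abelian group $\ker q_*$. But $\partial F$ is a product of commutators in $\pi_1(F)$. So the fiber is trivial in $\pi_1(W)$, and $f_*$ is injective.
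\end{proof}

\subsection{The homotopy type}

It remains to show that the higher homotopy groups of $W$ vanish. This is a case of Hillman's criterion \cite{hillman}, but here the familiar device of embedding a finite chain in a finite cover gives it directly.

\begin{proposition} \label{prop:aspherical}
The universal cover of $W$ is contractible.
\end{proposition}

\begin{proof}
Let $C$ be a finite 2-complex homotopy equivalent to $W$, so that $\pi_1(C)\cong\pi_1(\Sigma_g)$ and $\chi(C)=\chi(\Sigma_g)$. Its universal cover $\tilde C$ is simply connected and 2-dimensional, so it suffices to show that every cellular 2-cycle $z$ in $\tilde C$ is zero.

Only finitely many nontrivial deck transformations carry one 2-cell of $z$ to another. By residual finiteness, some finite index subgroup $G\subset\pi_1(\Sigma_g)$ contains none of them. Distinct 2-cells of $z$ then have distinct images in $C'=\tilde C/G$, so we need only show that the image $z'$ of $z$ in $C'$ is zero.

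Let $\Sigma'\to\Sigma_g$ be the cover corresponding to $G$. The 2-complex $C'$ has the same fundamental group and Euler characteristic as $\Sigma'$, so the free abelian group $H_2(C')$ has rank 1. In Hopf's exact sequence \cite[Theorem~II.5.2]{brown}
\[ \pi_2(C')\to H_2(C')\to H_2(G)\to0 \]
we have $H_2(G)=H_2(\Sigma')\cong\Z$. The second map is therefore an isomorphism and the first is zero. By the Hurewicz theorem the class of $z$ is spherical, so that of $z'$ is too, and hence $[z']=0$. As $C'$ has no 3-cells, $z'=0$.
\end{proof}

We pass from homotopy equivalence to s-cobordism in the same way as \cite{svhm}.

\begin{theorem}[{Khan \cite[Theorem~1.22 and Corollary~1.23]{khan}}] \label{thm:khan}
Let $h\colon M'\to M$ be a homotopy equivalence of compact topological 4-manifolds which restricts to a homeomorphism $\partial M'\to\partial M$. If $M$ is aspherical and $\pi_1(M)$ is torsion-free and word-hyperbolic, then $M'$ is topologically s-cobordant rel boundary to $M$.
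\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
The map $f\colon W\to DT^*\Sigma_g$ of Proposition~\ref{prop:pi1} is the identity on the boundary and an isomorphism on $\pi_1$. Its target is aspherical, and so is its source by Proposition~\ref{prop:aspherical}, so it is a homotopy equivalence. Since $g\geq2$, the group $\pi_1(\Sigma_g)$ is torsion-free and word-hyperbolic, and Theorem~\ref{thm:khan} applies.
\end{proof}

\begin{thebibliography}{SVHM17}

\bibitem[Bau08]{bauer}
Stefan Bauer.
\newblock Almost complex 4-manifolds with vanishing first Chern class.
\newblock {\em J. Differential Geom.}, 79(1):25--32, 2008.

\bibitem[Bau62]{baumslag}
Gilbert Baumslag.
\newblock On generalised free products.
\newblock {\em Math. Z.}, 78:423--438, 1962.

\bibitem[Bro82]{brown}
Kenneth~S. Brown.
\newblock {\em Cohomology of groups}, volume~87 of {\em Graduate Texts in Mathematics}.
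\newblock Springer-Verlag, 1982.

\bibitem[GZ24]{gz}
Hansj\"org Geiges and Kai Zehmisch.
\newblock Symplectic fillings of unit cotangent bundles of hyperbolic surfaces.
\newblock arXiv:2401.07687, 2024.

\bibitem[Hil97]{hillman}
Jonathan~A. Hillman.
\newblock On $L^2$-homology and asphericity.
\newblock {\em Israel J. Math.}, 99:271--283, 1997.

\bibitem[Hin00]{hind}
Richard Hind.
\newblock Holomorphic filling of $\mathbf{RP}^3$.
\newblock {\em Commun. Contemp. Math.}, 2(3):349--363, 2000.

\bibitem[Iwa43]{iwasawa}
Kenkichi Iwasawa.
\newblock Einige S\"atze \"uber freie Gruppen.
\newblock {\em Proc. Imp. Acad. Tokyo}, 19:272--274, 1943.

\bibitem[Kha12]{khan}
Qayum Khan.
\newblock Homotopy invariance of 4-manifold decompositions: connected sums.
\newblock {\em Topology Appl.}, 159(16):3432--3444, 2012.

\bibitem[Li06]{li}
Tian-Jun Li.
\newblock Quaternionic bundles and Betti numbers of symplectic 4-manifolds with Kodaira dimension zero.
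\newblock {\em Int. Math. Res. Not.}, Art. ID 37385, 2006.

\bibitem[LMY17]{lmy}
Tian-Jun Li, Cheuk~Yu Mak, and Kouichi Yasui.
\newblock Calabi-Yau caps, uniruled caps and symplectic fillings.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 114:159--187, 2017.

\bibitem[LO16]{lo}
Youlin Li and Burak Ozbagci.
\newblock Fillings of unit cotangent bundles of nonorientable surfaces.
\newblock arXiv:1609.01891, 2016.

\bibitem[LS91]{ls}
Fran\c{c}ois Lalonde and Jean-Claude Sikorav.
\newblock Sous-vari\'et\'es lagrangiennes et lagrangiennes exactes des fibr\'es cotangents.
\newblock {\em Comment. Math. Helv.}, 66(1):18--33, 1991.

\bibitem[McD90]{mcduff}
Dusa McDuff.
\newblock The structure of rational and ruled symplectic 4-manifolds.
\newblock {\em J. Amer. Math. Soc.}, 3(3):679--712, 1990.

\bibitem[MS97]{ms}
John~W. Morgan and Zolt\'an Szab\'o.
\newblock Homotopy $K3$ surfaces and mod 2 Seiberg-Witten invariants.
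\newblock {\em Math. Res. Lett.}, 4(1):17--21, 1997.

\bibitem[Pol91]{polterovich}
Leonid Polterovich.
\newblock The surgery of Lagrange submanifolds.
\newblock {\em Geom. Funct. Anal.}, 1(2):198--210, 1991.

\bibitem[Sti02]{stipsicz}
Andr\'as~I. Stipsicz.
\newblock Gauge theory and Stein fillings of certain 3-manifolds.
\newblock {\em Turkish J. Math.}, 26(1):115--130, 2002.

\bibitem[SVHM17]{svhm}
Steven Sivek and Jeremy Van Horn-Morris.
\newblock Fillings of unit cotangent bundles.
\newblock {\em Math. Ann.}, 368:1063--1080, 2017.
\newblock Statement numbers refer to arXiv:1510.06736.

\bibitem[Tau95]{taubes-more}
Clifford~H. Taubes.
\newblock More constraints on symplectic forms from Seiberg-Witten invariants.
\newblock {\em Math. Res. Lett.}, 2(1):9--13, 1995.

\bibitem[Tau96]{taubes-gr}
Clifford~H. Taubes.
\newblock $\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg-Witten equations to pseudo-holomorphic curves.
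\newblock {\em J. Amer. Math. Soc.}, 9(3):845--918, 1996.

\bibitem[Wen10]{wendl}
Chris Wendl.
\newblock Strongly fillable contact manifolds and $J$-holomorphic foliations.
\newblock {\em Duke Math. J.}, 151(3):337--384, 2010.

\end{thebibliography}

\end{document}
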